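\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
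\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\dfc}{\operatorname{def}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\begin{document}

\title[A short proof of the classification of flows]{A short proof of the
classification of flows with full Connes spectrum on the hyperfinite
$\II_1$ factor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Houdayer and Marrakchi proved that flows with full Connes spectrum on the
hyperfinite $\II_1$ factor are classified up to cocycle conjugacy by their
characteristic invariant. We give a short and self-contained proof. One
averaged commutation estimate yields the ergodicity of the dual
bicentralizer flow, its eigenoperators and the resonance property. We then
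show that every such flow, outer or not, has a twisted Rokhlin property, and
we deduce the classification by a single intertwining argument. No earlier
classification theorem for group actions is used.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Connes classified the automorphisms of the hyperfinite $\II_1$ factor $R$ up
to outer conjugacy \cite{Co75}. Takesaki asked for the corresponding
classification of \emph{flows}, that is, of continuous actions of $\R$. Here
the natural equivalence relation is \emph{cocycle conjugacy}, which allows
one to conjugate a flow $\alpha$ by an isomorphism and to replace it by
$\alpha^c_t=\Ad(c_t)\circ\alpha_t$, where $c$ is a strongly continuous
unitary path with $c_{s+t}=c_s\alpha_s(c_t)$.

Kawahigashi dealt with the flows whose Connes spectrum $\Gamma(\alpha)$ is not
all of $\R$, up to stable conjugacy \cite{Ka89}. He also studied two families
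with $\Gamma(\alpha)=\R$ \cite{Ka90,Ka91}. The first consists of the product
flows $\sigma^\infty_t=\bigotimes_{\N}\Ad(e^{2\pi\ri th})$, where $h$ is a
real diagonal matrix for which $\Ad(e^{2\pi\ri th})$ is a faithful flow. The
second consists of the \emph{irrational rotation flows}
\begin{equation}\label{eq:rotation}
\rho_r(U)=e^{2\pi\ri pr}U,\qquad \rho_r(V)=e^{2\pi\ri qr}V .
\end{equation}
In this formula, $p$ and $q$ are rationally independent, and $R$ is realized
as the tracial completion of the noncommutative torus
$UV=e^{2\pi\ri\vartheta}VU$, with $\vartheta$ irrational.

Following Kishimoto \cite{Ki96} and Kawamuro \cite{Kw00}, a flow $\alpha$ on
$M$ has the \emph{Rokhlin property} if every $p\in\R$ is the frequency of an
eigenunitary in $M'\cap M^\omega_\alpha$, where $M^\omega_\alpha$ is the
equicontinuous part of the ultrapower (see Section~\ref{sec:families}).
Masuda and Tomatsu showed that $R$ carries only one Rokhlin flow up to cocycle
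conjugacy \cite{MT16}.

After settling the almost periodic outer case in \cite{HM26a}, Houdayer and
Marrakchi completed the classification in \cite{HM26}. Their
\emph{characteristic invariant} $\Lambda(\alpha)$ is the group of all
$(p,t)\in\R^2$ for which some unitary $v\in M$ satisfies
\[
\alpha_t=\Ad(v)\qquad\text{and}\qquad
\alpha_s(v)=e^{2\pi\ri ps}v\quad(s\in\R).
\]
We call such a $v$ an \emph{implementer} of $(p,t)$. The purpose of this paper
is to give a simpler proof of the main theorem of \cite{HM26}.

\begin{letterthm}[Houdayer--Marrakchi]\label{thm:A}
Two flows $\alpha,\gamma$ on $R$ with $\Gamma(\alpha)=\Gamma(\gamma)=\R$ are
cocycle conjugate if and only if $\Lambda(\alpha)=\Lambda(\gamma)$. Each
cocycle conjugacy class of such flows contains an irrational rotation flow.
For such a flow $\alpha$, the following are equivalent.
\begin{enumerate}[\rm (i)]
\item $\alpha$ is outer, or equivalently $\Lambda(\alpha)=\{(0,0)\}$.
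\item $R'\cap(R\rtimes_\alpha\R)=\C1$.
\item $\alpha$ has the Rokhlin property.
\item $\alpha$ is cocycle conjugate to $\sigma^\infty$.
\end{enumerate}
\end{letterthm}

The proof in \cite{HM26}, which is the only one we know of, has two halves.
The first computes a bicentralizer algebra. The second classifies the flows by
three different methods, according to the rank of $\Lambda(\alpha)$. We keep
the outline of the first half but prove it from one estimate, and we replace
the second half by one argument valid in every rank.

\subsection{The bicentralizer and the resonance property}
Let $M^{\omega,\alpha}$ be the fixed point algebra of $M^\omega_\alpha$. The
\emph{bicentralizer} of $\alpha$ is
$\rB(M,\alpha)=(M^{\omega,\alpha})'\cap M$. This is the analogue, introduced
in \cite{HM26}, of Connes' bicentralizer of a state \cite{Co85,Ha87}. We
reprove its description for factors with separable predual, which is the case
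needed for Theorem~\ref{thm:A}.

\begin{letterthm}[Houdayer--Marrakchi]\label{thm:B}
Let $\alpha$ be a flow with $\Gamma(\alpha)=\R$ on a $\II_1$ factor $M$ with
separable predual. Then $\Lambda(\alpha)$ is discrete, it meets the coordinate
axes only at the origin, and its implementers generate $\rB(M,\alpha)$.
\end{letterthm}

The bicentralizer carries a dual flow $\beta$. One has to show that $\beta$ is
ergodic, that its eigenoperators are implementers, and that the joint spectrum
of $\alpha$ and $\beta$ satisfies a resonance relation. In \cite{HM26} this
requires approximate eigenstates, a relative fixed point theorem, a singular
state on the crossed product and a second crossed product decomposition. Here
all three facts follow from Proposition~\ref{prop:key}, an estimate on the
Fourier coefficients of $s\mapsto\alpha_s(x)$ over a long interval.

\subsection{A twisted Rokhlin property}
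For a subgroup $\Lambda<\R^2$, put
\[
\Lambda^\#=\{(q,s)\in\R^2\mid qt+ps\in\Z\text{ for all }(p,t)\in\Lambda\}.
\]
The following result allows us to treat all ranks together.

\begin{letterthm}\label{thm:C}
Let $\alpha$ be a flow on $M\cong R$ with $\Gamma(\alpha)=\R$, and let
$(q,s)\in\R^2$. Then $(q,s)\in\Lambda(\alpha)^\#$ if and only if there is a
unitary $u\in M^\omega_\alpha$ such that
\[
\alpha_r(u)=e^{2\pi\ri qr}u\quad(r\in\R),\qquad
uxu^*=\alpha_s(x)\quad(x\in M).
\]
\end{letterthm}

For an outer flow, $\Lambda(\alpha)^\#=\R^2$, and the case $s=0$ is the Rokhlin
property. In general, Theorem~\ref{thm:C} gives existence and uniqueness
statements for approximately equivariant isomorphisms, and an intertwining
argument finishes the proof. We therefore do not need the classification of
Rokhlin flows \cite{MT16}, the classification of prime circle actions
\cite{Jo83}, the absorption theorems of \cite{SW24}, or the Baire category
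argument of \cite{HM26}. Strict outerness, that is, assertion~(ii), follows
from the Rokhlin property in a few lines, so operator-valued distributions are
not needed either. Apart from the construction of $M^\omega_\alpha$, we use
only textbook results. The main ones are listed in
Subsection~\ref{subsec:classical}.

\subsection{Relation to earlier work}
No result of \cite{HM26} is used, but many of its ideas are. The invariant
$\Lambda$, the algebra $\rB(M,\alpha)$, the dual flow, the resonance relation,
the group $\Lambda^\#$ and the choice of models all come from there. So do the
statements of Propositions~\ref{prop:eigenunitaries}, \ref{prop:dual},
\ref{prop:eigenoperators} and~\ref{prop:resonance}, the averaging in the basic
construction in Section~\ref{sec:rokhlin}, and the idea of shifting Fourier
coefficients to frequency zero by a lattice, which is used there in rank two.

The dual flow is modeled on the bicentralizer flow of \cite{AHHM20}, whose
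ergodicity is due to Marrakchi \cite{Ma20,Ma26}. Our averaging over
eigenunitaries is close in spirit to the proof of ergodicity in
\cite[Section~5]{HM26}. The randomization in Lemma~\ref{lem:random} goes back
to Haagerup \cite{Ha85,Ha89}; see also \cite{IV15} and
\cite[Section~2]{Ma25}. The Fourier decomposition of an implementing unitary
is also his \cite{Ha16}. Proposition~\ref{prop:eigenunitaries} is an analogue
of \cite{CS78}. The embedding along an eigenunitary in
Proposition~\ref{prop:existence} is the Rokhlin averaging of \cite{Kw00,MT16},
and the last step is an Elliott-type intertwining as in \cite{EK97,Sz21}.

Connes' bicentralizer problem for type $\III_1$ factors is also solved in
\cite{HM26}. It is not part of Theorem~\ref{thm:A} and we do not discuss it.
Other solutions are given in \cite{OAI26} and \cite{Zh26}. In \cite{OAI26},
resonance for modular flows is obtained without singular states, by applying
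an averaged estimate twice with time reversed, and our
Proposition~\ref{prop:resonance} ends in the same way. That paper takes the
ergodicity of the dual flow as an input, whereas Proposition~\ref{prop:key}
proves it.

To our knowledge, the new ingredients are Proposition~\ref{prop:key},
Theorem~\ref{thm:C} for non outer flows, and the uniform treatment of all ranks
in Section~\ref{sec:classification}.

\subsection*{Tool disclosure}
This paper was written by an AI language model. Its proofs have not been
formally verified.

\section{Almost invariant families}\label{sec:families}

Our constructions naturally produce square-summable families of operators
rather than single unitaries. In this section we set up notation for such
families and show how to recover unitaries from them.

Throughout the paper, $(M,\tau)$ is a $\II_1$ factor with separable predual,
$\alpha$ is a flow on $M$, and $\omega$ is a free ultrafilter on $\N$.

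\subsection{Classical results}\label{subsec:classical}
We use the following facts.
\begin{enumerate}[\rm (a)]
\item (Alaoglu--Birkhoff.) The projection onto the fixed vectors of a semigroup
of Hilbert space contractions lies in the strongly closed convex hull of the
semigroup.
\item (Powers--St{\o}rmer.) For positive integrable $h,k$ in a semifinite von
Neumann algebra, $\|h^{1/2}-k^{1/2}\|_2^2\leq\|h-k\|_1$.
\item Two projections of a finite von Neumann algebra are equivalent when they
have the same center-valued trace.
\item Every automorphism of $R$ is approximately inner, and any two
trace-preserving embeddings $R\to R^\omega$ are unitarily conjugate.
\item An irrational rotation algebra has a unique tracial state, and the
associated von Neumann algebra is $R$.
\end{enumerate}
We also use the basic properties of Arveson spectra and dual actions
\cite[Chapters~X and~XI]{Ta03}. The spectrum $\Sp(x)$ of $x\in M$ is the
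support of its spectral measure in $\rL^2(M)$, normalized so that
$\alpha_s(x)=e^{2\pi\ri ps}x$ corresponds to the frequency $p$. Thus
$\Gamma(\alpha)=\R$ means that, for every nonzero projection $e\in M^\alpha$
and every nonempty open interval, some nonzero element of $eMe$ has its
spectrum in that interval.

\subsection{The equicontinuous part and eigenunitaries}
An element $x=(x_n)^\omega$ of the tracial ultrapower $M^\omega$ lies in
$M^\omega_\alpha$ if, for every $\varepsilon>0$, there is $\delta>0$ such that
$\sup_{|s|\leq\delta}\|\alpha_s(x_n)-x_n\|_2<\varepsilon$ for $\omega$-almost
all $n$. This is a von Neumann algebra containing $M$, on which the
coordinatewise action, still written $\alpha$, is continuous
\cite[Section~3]{MT16}. Put $P=M^{\omega,\alpha}=(M^\omega_\alpha)^\alpha$. A
\emph{$p$-eigenunitary} is a unitary $u\in M^\omega_\alpha$ with
$\alpha_s(u)=e^{2\pi\ri ps}u$ for all $s$.

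For $x\in M^\omega_\alpha$, we measure the distance from frequency $p$ by
\[
d_p(x)=\Big(\int_0^1\|\alpha_s(x)-e^{2\pi\ri ps}x\|_2^2\,\rd s\Big)^{1/2},
\qquad d=d_0 .
\]
Equicontinuity gives $d_p(x)=\lim_{n\to\omega}d_p(x_n)$. The function
$f(s)=\|\alpha_s(x)-e^{2\pi\ri ps}x\|_2$ is even and subadditive. Integrating
$f(r)\leq f(s)+f(r-s)$ over $s\in[0,1]$ gives $f\leq3d_p(x)$ on $[0,1]$, hence
\begin{equation}\label{eq:dp}
\|\alpha_r(x)-e^{2\pi\ri pr}x\|_2\leq3(1+|r|)\,d_p(x)\qquad(r\in\R).
\end{equation}
In particular, a bounded sequence in $M$ with $d_p(x_n)\to_\omega0$ defines an
element of $M^\omega_\alpha$ of frequency $p$. For unitaries $u,w$, we have
$d(u^*)=d(u)$ and $d(uw^*)\leq d_p(u)+d_p(w)$.

\subsection{Families and Fourier coefficients}
A \emph{family} is a countable collection $\xi=(x_i)_i$ in $M^\omega_\alpha$
with $\|\xi\|_2^2=\sum_i\|x_i\|_2^2<\infty$. Multiplications and automorphisms
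act on families entrywise. The definition of $d_p$ and the estimate
\eqref{eq:dp} apply to families without change. We put
\[
\row(\xi)=\sum_ix_ix_i^*,\qquad\col(\xi)=\sum_ix_i^*x_i .
\]
These sums converge in $\rL^1$, and
\begin{equation}\label{eq:col}
\|\col(\xi)-\col(\eta)\|_1\leq(\|\xi\|_2+\|\eta\|_2)\,\|\xi-\eta\|_2 .
\end{equation}
We can \emph{lift} a family to a finite family in $M$, by discarding a tail
and evaluating representatives at a suitable index. This changes by
arbitrarily little any finite list of quantities $d_p(\xi)$ and
$\|a\xi-\xi b\|_2$ with $a,b\in M$. The same holds for $\|\row(\xi)-h\|_1$ and
$\|\col(\xi)-k\|_1$, where the positive contractions $h,k\in M^\omega$ are
lifted at the same time.

For $T\geq1$, let $I_T=[-T/2,T/2]$. The \emph{Fourier coefficients} of $x\in M$
over $I_T$ form the family $\widehat x=(x(p))_{p\in T^{-1}\Z}$ given by
\[
x(p)=\frac1T\int_{I_T}e^{-2\pi\ri ps}\alpha_s(x)\,\rd s .
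\]

\begin{lemma}\label{lem:fourier}
The following assertions hold.
\begin{enumerate}[\rm (i)]
\item $\row(\widehat x)=\frac1T\int_{I_T}\alpha_s(xx^*)\,\rd s$ and
$\col(\widehat x)=\frac1T\int_{I_T}\alpha_s(x^*x)\,\rd s$.
\item $\sum_p\|Ax(p)\|_2^2=\frac1T\int_{I_T}\|A\alpha_s(x)\|_2^2\,\rd s$ for
every bounded operator $A$ on $\rL^2(M)$.
\item $\sum_p\|\alpha_t(x(p))-e^{2\pi\ri pt}x(p)\|_2^2\leq4|t|T^{-1}\|x\|_2^2$
for $t\in\R$. Consequently, $\sum_pd_p(x(p))^2\leq2T^{-1}\|x\|_2^2$.
\item For $t\in\R$ and $\kappa\in\C$, the number
$\big(\sum_p|e^{2\pi\ri pt}-\kappa|^2\|x(p)\|_2^2\big)^{1/2}$ differs from
$\|\alpha_t(x)-\kappa x\|_2$ by at most $2(|t|/T)^{1/2}\|x\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two assertions are Parseval's identity. The elements
$\alpha_t(x(p))$ are the Fourier coefficients of $s\mapsto\alpha_{s+t}(x)$.
The elements $e^{2\pi\ri pt}x(p)$ are those of the same function, with $s+t$
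reduced modulo $T$ to $I_T$. The two functions agree outside a set of measure
at most $|t|$, which gives (iii). Finally, (iv) follows from (iii) and from
(ii) with $A=\alpha_t-\kappa$.
\end{proof}

\subsection{Haagerup's randomization}
Let $(\mu_n)_n$ be Borel probability measures on $\Aut(M)$. For a family $\xi$
in $M$, put $D_n(\xi)^2=\int\|\theta(\xi)-\xi\|_2^2\,\rd\mu_n(\theta)$. Then
\[
Q=\{(x_n)^\omega\in M^\omega\mid\lim_{n\to\omega}D_n(x_n)=0\}
\]
is a unital $*$-subalgebra whose unit ball is $\|\cdot\|_2$-closed, so it is a
von Neumann algebra. If every $\mu_n$ is the law of $\alpha_s$ for $s$ uniform
in $[0,1]$, then $Q=P$.

\begin{lemma}\label{lem:random}
Let $\xi_n$ be finite families in $M$ and let $h_n,k_n\in M$ be positive
contractions such that
\[
D_n(\xi_n)\to0,\qquad\|\row(\xi_n)-h_n\|_1\to0,\qquad
\|\col(\xi_n)-k_n\|_1\to0 .
\]
Then every $z=(z_n)^\omega\in Q'\cap M^\omega$ satisfies
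\[
\lim_{n\to\omega}\|z_n\xi_n-\xi_nz_n\|_2=0,\qquad
\lim_{n\to\omega}\tau(z_nh_n)=\lim_{n\to\omega}\tau(z_nk_n).
\]
\end{lemma}

\begin{proof}
The second equality follows from the first, since
$|\tau(z_n\row(\xi_n))-\tau(z_n\col(\xi_n))|\leq
\|z_n\xi_n-\xi_nz_n\|_2\|\xi_n\|_2$. We may assume $\|z_n\|\leq1$.

\smallskip
\emph{Bound the rows and columns.}
Put $e_n=1_{[0,2]}(\row(\xi_n))$ and $f_n=1_{[0,2]}(\col(\xi_n))$. We have
\[
\|(1-e_n)\xi_n\|_2^2=\tau((1-e_n)\row(\xi_n))\leq\tau(1-e_n)+o(1)
\leq\tfrac12\|(1-e_n)\xi_n\|_2^2+o(1).
\]
So $\|(1-e_n)\xi_n\|_2\to0$, and likewise $\|\xi_n(1-f_n)\|_2\to0$. Replacing
$\xi_n$ by $e_n\xi_nf_n$, we may assume $\row(\xi_n)\leq2$ and
$\col(\xi_n)\leq2$.

\smallskip
\emph{Randomize and truncate.}
Write $\xi_n=(x_{n,i})_i$ and $X_n=\sum_i\epsilon_ix_{n,i}$, where the
$\epsilon_i$ are independent and uniform on the unit circle. Then
\[
\mathbb E\,D_n(X_n)^2=D_n(\xi_n)^2,\qquad
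\mathbb E\|[z_n,X_n]\|_2^2=\|z_n\xi_n-\xi_nz_n\|_2^2,
\]
and $\mathbb E\,\tau(|X_n|^4)\leq\tau(\row(\xi_n)^2)+\tau(\col(\xi_n)^2)\leq8$.
Fix $K>0$, and let $Y_n$ be the $\|\cdot\|_2$-nearest point to $X_n$ among the
elements of operator norm at most $K$. Truncating the polar decomposition
shows that $\mathbb E\|X_n-Y_n\|_2^2\leq8K^{-2}$. The nearest point map is
$1$-Lipschitz and commutes with automorphisms, so $\mathbb E\,D_n(Y_n)^2\to0$.

Suppose that $\lim_{n\to\omega}\mathbb E\|[z_n,Y_n]\|_2^2>2c>0$. As
$\|[z_n,Y_n]\|_2\leq2K$, the event $\|[z_n,Y_n]\|_2^2>c$ has probability at
least $c/(4K^2)$ for $\omega$-almost all $n$. We can therefore choose outcomes
$y_n$ in these events with $D_n(y_n)\to_\omega0$. Then $(y_n)^\omega$ is an
element of $Q$ that does not commute with $z$, which is absurd. Hence
$\mathbb E\|[z_n,Y_n]\|_2^2\to_\omega0$, and so
$\lim_{n\to\omega}\|z_n\xi_n-\xi_nz_n\|_2\leq2\sqrt8/K$. Now let $K\to\infty$.
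\end{proof}

\begin{lemma}\label{lem:unitary}
Let $p\in\R$, let $\theta_n\in\Aut(M)$, and let $S\subset\cU(M)$ be countable.
Suppose that there are families $\xi_n$ such that $\row(\xi_n)\to1$ and
$\col(\xi_n)\to1$ in $\rL^1$, and
\[
d_p(\xi_n)\to0,\qquad\|\xi_ny-\theta_n(y)\xi_n\|_2\to0\quad(y\in S).
\]
Then there is a $p$-eigenunitary $u$ with $uyu^*=(\theta_n(y))^\omega$ for all
$y$ in the von Neumann algebra generated by $S$.
\end{lemma}

\begin{proof}
After lifting, the $\xi_n$ are finite families in $M$. On $\mathbb M_2(M)$,
consider the automorphisms
\[
\Ad\diag(e^{-2\pi\ri ps},1)\circ(\id\otimes\alpha_s)\quad(s\in[0,1]),\qquad
\Ad\diag(\theta_n(y),y)\quad(y\in S).
\]
They fix $e_{11}$ and $e_{22}$. They send $e_{12}\otimes x$ to
$e_{12}\otimes e^{-2\pi\ri ps}\alpha_s(x)$ and to
$e_{12}\otimes\theta_n(y)xy^*$, respectively. Define $\mu_n$ by a fixed
probability measure on $[0,1]\sqcup S$ that is a positive multiple of Lebesgue
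measure on $[0,1]$ and charges every point of $S$.

Lemma~\ref{lem:random} applies to the families $e_{12}\otimes\xi_n$. It gives
$\tau(ze_{11})=\tau(ze_{22})$ for every $z$ in the center of $Q$. Thus $e_{11}$
and $e_{22}$ are equivalent in $Q$, which means that $e_{12}\otimes u\in Q$ for
some $u\in\cU(M^\omega)$. By \eqref{eq:dp}, $u$ is a $p$-eigenunitary. The
relation $uyu^*=(\theta_n(y))^\omega$ holds on $S$, and both sides are normal
homomorphisms of $y$.
\end{proof}

\section{The dual bicentralizer flow and the resonance property}
\label{sec:bicentralizer}

In this section we assume $\Gamma(\alpha)=\R$, we write
$B=\rB(M,\alpha)=P'\cap M$, and we prove Theorem~\ref{thm:B}. We first construct
eigenunitaries of every frequency and the flow that they induce on $B$. We
then prove the averaged commutation estimate, from which the rest follows.

\subsection{Existence of eigenunitaries}

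\begin{proposition}\label{prop:eigenunitaries}
There is a $p$-eigenunitary for every $p\in\R$. Moreover,
$B\cap M^\alpha=\C1$.
\end{proposition}

\begin{proof}
Fix $p\in\R$ and $\delta>0$, and put
$K=\{x\in M\mid\Sp(x)\subset[p-\delta,p+\delta]\}$.

\smallskip
\emph{We have $K\cap eMf\neq0$ for all nonzero projections $e,f\in M^\alpha$.}
The space $eMf$ is nonzero and invariant, so it contains some $x\neq0$ with
spectrum within $\delta/2$ of a point $q$. The supremum $f'\leq f$ of the
right supports of all $\alpha_s(x)$ is a nonzero projection of $M^\alpha$.
Since $\Gamma(\alpha)=\R$, there is a nonzero $y\in f'Mf'$ with spectrum within
$\delta/2$ of $p-q$. Then $\alpha_s(x)y\neq0$ for some $s$, and this element
lies in $K\cap eMf$.

\smallskip
\emph{Prescribe the row and the column.}
Let $h\in M^\alpha$ be a nonzero positive contraction. The pairs
$(\row(\xi),\col(\xi))$, for $\xi$ a finite family in $K$, form a convex cone
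in $\rL^1(M)\oplus\rL^1(M)$. We claim that its closure contains
$(h,\tau(h)1)$. Otherwise, the Hahn--Banach theorem gives self-adjoint
$a,b\in M$ with
\[
\tau(axx^*)+\tau(bx^*x)\geq0\quad(x\in K),\qquad\tau(ah)+\tau(h)\tau(b)<0 .
\]
Since $K$ and $h$ are invariant, averaging over the flow allows us to assume
$a,b\in M^\alpha$. Put $\lambda=\tau(ah)/\tau(h)$. The projections
$e=1_{(-\infty,\lambda]}(a)$ and $f=1_{(-\infty,\tau(b)]}(b)$ are nonzero,
because $\lambda$ and $\tau(b)$ are values of normal states at $a$ and $b$. A
nonzero $x\in K\cap eMf$ then satisfies
\[
\tau(axx^*)+\tau(bx^*x)\leq(\lambda+\tau(b))\|x\|_2^2<0 .
\]
This contradiction proves the claim.

\smallskip
\emph{Conclude.}
Families in $K$ satisfy $d_p(\xi)\leq2\pi\delta\|\xi\|_2$. Letting
$\delta\to0$, we get finite families $\xi_n$ with $d_p(\xi_n)\to0$,
$\row(\xi_n)\to h$ and $\col(\xi_n)\to\tau(h)1$. For $h=1$,
Lemma~\ref{lem:unitary} with $S=\emptyset$ gives a $p$-eigenunitary. For $p=0$
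and $h\in B\cap M^\alpha$, Lemma~\ref{lem:random} with $Q=P$ and $z=h$ gives
$\tau(h^2)=\tau(h)^2$, so $h$ is scalar.
\end{proof}

\subsection{The dual bicentralizer flow}

\begin{lemma}\label{lem:local}
Let $b\in B$ and $\varepsilon>0$. There is $\delta>0$ with the following
property. If a family $\xi$ satisfies $d(\xi)\leq\delta$, and if $\row(\xi)$ and
$\col(\xi)$ are within $\rL^1$-distance $\delta$ of positive contractions of
$M^\omega$, then $\|b\xi-\xi b\|_2\leq\varepsilon$. In particular,
$\|[b,u]\|_2\leq\varepsilon$ for every unitary $u\in M^\omega_\alpha$ with
$d(u)\leq\delta$.
\end{lemma}

\begin{proof}
Otherwise, take a counterexample for each $\delta=1/n$ and lift it to $M$. This
contradicts Lemma~\ref{lem:random} for $Q=P$ and $z=b$.
\end{proof}

\begin{proposition}\label{prop:dual}
There is a trace-preserving flow $\beta$ on $B$, commuting with $\alpha|_B$,
such that $\beta_q(b)=u^*bu$ for every $b\in B$ and every $q$-eigenunitary $u$.
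Every implementer $v$ of a pair $(p,t)\in\Lambda(\alpha)$ belongs to $B$ and
satisfies $\beta_q(v)=e^{2\pi\ri qt}v$.
\end{proposition}

\begin{proof}
Two $q$-eigenunitaries differ on the left by a unitary of $P$, so $u^*bu$ does
not depend on $u$. Write $u=(u_n)^\omega$ with $u_n\in\cU(M)$. Since
$d(u_nu_m^*)\leq d_q(u_n)+d_q(u_m)$, Lemma~\ref{lem:local} shows that
$(u_n^*bu_n)_n$ is $\|\cdot\|_2$-Cauchy along $\omega$. Thus $u^*bu\in M$. As
$u$ normalizes $P$, this element lies in $B$. Frequencies add when
eigenunitaries are multiplied, so $\beta$ is an action. It is continuous by
Lemma~\ref{lem:local}, because $d(u)\leq2\pi|q|$. The algebra $B$ is
$\alpha$-invariant, and $\alpha_s(u^*bu)=u^*\alpha_s(b)u$.

An implementer $v$ satisfies $vxv^*=\alpha_t(x)$ for all
$x\in M^\omega_\alpha$. Taking $x\in P$ gives $v\in B$, and taking $x=u$ gives
$u^*vu=e^{2\pi\ri qt}v$.
\end{proof}

\subsection{The averaged commutation estimate}
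Fix a mean $m$ on $\ell^\infty(\R)$ that is invariant under translations and
under $q\mapsto-q$. We write $m_q$ to indicate the variable.

\begin{proposition}\label{prop:key}
Let $b\in B$ and $\varepsilon>0$. If $T$ is large enough, then the Fourier
coefficients over $I_T$ of every contraction $x\in M$ satisfy
\[
m_q\Big(\sum_{p\in T^{-1}\Z}
\|\beta_q(b)\,x(p)-x(p)\,\beta_{q+p}(b)\|_2^2\Big)\leq\varepsilon^2 .
\]
\end{proposition}

\begin{proof}
Take $\delta$ as in Lemma~\ref{lem:local} and $T\geq2\delta^{-2}$. Denote by
$F(q)$ the sum in the statement. For each $p$, choose a $p$-eigenunitary $u_p$,
and form the family $\eta=(x(p)u_p^*)_p$. By Lemma~\ref{lem:fourier},
\[
d(\eta)^2=\sum_pd_p(x(p))^2\leq\delta^2,\qquad
\row(\eta)=\row(\widehat x)\leq1 .
\]
Moreover, $F(q)=\|\beta_q(b)\eta-\eta\beta_q(b)\|_2^2$. We cannot yet apply
Lemma~\ref{lem:local}, because $\col(\eta)=\sum_pu_px(p)^*x(p)u_p^*$ may be far
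from bounded. We correct this by averaging.

Let $\cG$ be the group of all eigenunitaries, and let $E$ be the
trace-preserving conditional expectation of $M^\omega$ onto
$\cG'\cap M^\omega$, extended to $\rL^1$. Since $E\circ\Ad(u_p)=E$, we have
\[
E(\col(\eta))=E(\col(\widehat x))\leq1 .
\]
By the Alaoglu--Birkhoff theorem and the density of $\rL^2$ in $\rL^1$, there
are $w_1,\dots,w_n\in\cG$, of frequencies $q_1,\dots,q_n$, such that
\[
\Big\|\frac1n\sum_jw_j\col(\eta)w_j^*-E(\col(\eta))\Big\|_1\leq\delta .
\]
Let $q\in\R$ and let $w$ be a $q$-eigenunitary. Let $\xi$ be the concatenation
of the $n$ families $n^{-1/2}(ww_j)\eta(ww_j)^*$. Then $d(\xi)=d(\eta)$,
$\row(\xi)\leq1$, and $\col(\xi)$ is within $\delta$ of $E(\col(\eta))$.
Lemma~\ref{lem:local} gives
\[
\frac1n\sum_jF(q+q_j)=\|b\xi-\xi b\|_2^2\leq\varepsilon^2 .
\]
This holds for every $q$, so $m(F)\leq\varepsilon^2$.
\end{proof}

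\subsection{Eigenoperators of the dual flow}

\begin{proposition}\label{prop:eigenoperators}
Let $t\in\R$, and let $b\in B$ satisfy $\beta_q(b)=e^{2\pi\ri qt}b$ for all
$q$. Then $by=\alpha_t(y)b$ for all $y\in M$. Thus $b$ is a scalar multiple of
a unitary implementing $\alpha_t$, unless $b=0$. In particular, $\beta$ is
ergodic.
\end{proposition}

\begin{proof}
Fix $\varepsilon>0$. For this $b$, Proposition~\ref{prop:key} says that
\[
\sum_p\|b\,x(p)-e^{2\pi\ri pt}x(p)\,b\|_2^2\leq\varepsilon^2
\]
for all large $T$ and all $x\in\cU(M)$. By parts (iii) and (ii) of
Lemma~\ref{lem:fourier}, we can fix $T$ such that
\[
\frac1T\int_{I_T}\|b\,\alpha_s(x)-\alpha_{s+t}(x)\,b\|_2^2\,\rd s
\leq4\varepsilon^2\qquad(x\in\cU(M)).
\]
Let $\cU(M)$ act unitarily on $\rL^2(I_T,\rd s/T;\rL^2(M))$ by
$(x\cdot f)(s)=\alpha_{s+t}(x)f(s)\alpha_s(x)^*$. The constant function $b$ is
moved by at most $2\varepsilon$, so it is within $2\varepsilon$ of a fixed
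vector $f$. By separability, $f(s)$ belongs for almost every $s$ to the closed
subspace
\[
J=\{\zeta\in\rL^2(M)\mid\zeta y=\alpha_t(y)\zeta\text{ for all }y\in M\}.
\]
Hence $\dist(b,J)\leq2\varepsilon$, and so $b\in J$. The other assertions
follow because $M$ is a factor.
\end{proof}

For $x\in M$ and $b\in B$, the mean of $q\mapsto\beta_q(b)$ in $\rL^2(B)$ is a
fixed vector. Ergodicity therefore gives
\begin{equation}\label{eq:mean}
m_q\big(\|x\beta_q(b)\|_2^2\big)
=m_q\big(\tau(x^*x\,\beta_q(bb^*))\big)=\|x\|_2^2\,\|b\|_2^2 .
\end{equation}

\subsection{Resonance}
For $a\in B$, let $\nu_a$ be the spectral measure on $\R^2$ defined by
\[
\tau(a^*\alpha_s\beta_q(a))=\int e^{2\pi\ri(ps+qt)}\,\rd\nu_a(p,t).
\]
Let $\Sigma$ be the joint spectrum of $\alpha$ and $\beta$ on $\rL^2(B)$.
Convolving with integrable functions on $\R^2$, we see that every neighborhood
of a point of $\Sigma$ supports $\nu_a$ for some $a\in B$ with $\|a\|_2=1$.

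\begin{proposition}\label{prop:resonance}
For all $(p,t),(p',t')\in\Sigma$, we have $pt'+p't\in\Z$.
\end{proposition}

\begin{proof}
Take $a,b\in B$ with $\|a\|_2=\|b\|_2=1$. We compare the functions
\[
X(q,s)=\beta_q(b)\alpha_s(a),\qquad Y(q,s)=\alpha_s(a)\beta_q(b)
\]
in the seminorms given by
$\|f\|_T^2=m_q\big(\frac1T\int_{I_T}\|f(q,s)\|_2^2\,\rd s\big)$. The argument
for \eqref{eq:mean} gives $\|Y\|_T=1$. For $|\kappa|=1$, define
\[
\Delta(a,b,\kappa)^2
=\iint|e^{2\pi\ri p_1t_2}-\kappa|^2\,\rd\nu_a(p_1,t_1)\,\rd\nu_b(p_2,t_2).
\]

We claim that $\|X-\kappa Y\|_T\to\Delta(a,b,\kappa)$ as $T\to\infty$. By
Lemma~\ref{lem:fourier}(ii),
\[
\|X-\kappa Y\|_T^2
=m_q\Big(\sum_{r\in T^{-1}\Z}\|\beta_q(b)a(r)-\kappa\,a(r)\beta_q(b)\|_2^2\Big).
\]
By Proposition~\ref{prop:key}, we may replace $\beta_q(b)a(r)$ by
$a(r)\beta_{q+r}(b)$ at the cost of an error $o(1)$. The resulting series
converges uniformly in $q$. By \eqref{eq:mean}, its mean is
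\[
\sum_r\|a(r)\|_2^2\,\|\beta_r(b)-\kappa b\|_2^2
=\int\sum_r|e^{2\pi\ri rt_2}-\kappa|^2\|a(r)\|_2^2\,\rd\nu_b(p_2,t_2).
\]
By Lemma~\ref{lem:fourier}(iv) and dominated convergence, this tends to
\[
\int\|\alpha_{t_2}(a)-\kappa a\|_2^2\,\rd\nu_b(p_2,t_2)=\Delta(a,b,\kappa)^2,
\]
which proves the claim.

Now exchange $a$ and $b$. The automorphism $\alpha_{-s}\beta_{-q}$ sends
$\beta_q(a)\alpha_s(b)$ to $Y(-q,-s)$ and $\alpha_s(b)\beta_q(a)$ to
$X(-q,-s)$. Since $m$ and $I_T$ are symmetric, the claim also gives
$\|Y-\kappa'X\|_T\to\Delta(b,a,\kappa')$ for $|\kappa'|=1$. From
$(1-\kappa\kappa')Y=(Y-\kappa'X)+\kappa'(X-\kappa Y)$, we obtain
\[
|1-\kappa\kappa'|\leq\Delta(a,b,\kappa)+\Delta(b,a,\kappa').
\]
Take $\kappa=e^{2\pi\ri pt'}$ and $\kappa'=e^{2\pi\ri p't}$, and let the
supports of $\nu_a$ and $\nu_b$ shrink to $(p,t)$ and $(p',t')$. The right side
tends to zero, so $\kappa\kappa'=1$.
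\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The relation of Proposition~\ref{prop:resonance} is closed and additive in each
variable. It therefore holds on the closed subgroup $\Sigma'$ generated by
$\Sigma$. Suppose that $\Sigma'$ is not discrete. Then it contains a line
$\R(p_0,t_0)$, so $p_0t+pt_0=0$ for all $(p,t)\in\Sigma'$. In particular
$p_0t_0=0$, and $\Sigma'$ lies in a coordinate axis. Thus one of $\alpha|_B$
and $\beta$ is trivial. Both are ergodic, by
Propositions~\ref{prop:eigenunitaries} and~\ref{prop:eigenoperators}, so
$B=\C1$ and $\Sigma'=\{0\}$. This is a contradiction.

Hence $\Sigma$ is discrete, and the joint eigenoperators in $B$ span a dense
subspace of $\rL^2(B)$. By Propositions~\ref{prop:dual}
and~\ref{prop:eigenoperators}, the joint eigenoperators of frequency $(p,t)$
are exactly the multiples of implementers of $(p,t)$. So
$\Sigma=\Lambda(\alpha)$, and the implementers generate $B$. An eigenoperator
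with frequency on an axis is fixed by one of the two ergodic flows. It is thus
scalar, and its frequency is $(0,0)$.
\end{proof}

\section{Connection with the Rokhlin property}\label{sec:rokhlin}

We now prove Theorem~\ref{thm:C}. Hyperfiniteness provides almost central and
almost invariant vectors in $\rL^2(M)\otimes_B\rL^2(M)$. We turn them into
families of frequency $q$ by inserting an averaged $q$-eigenunitary between the
two tensor factors. We keep the assumptions and notation of
Section~\ref{sec:bicentralizer}, and we write $\rE_B$ for the trace-preserving
conditional expectation onto $B$.

\begin{lemma}\label{lem:average}
For every $q\in\R$, there are families $\upsilon_n=(\upsilon_{n,i})_i$ with
$d_q(\upsilon_n)\to0$ such that, in $\|\cdot\|_2$ and for every $x\in M$,
\[
\sum_i\upsilon_{n,i}^*\,x\,\upsilon_{n,i}\to\beta_q(\rE_B(x)),\qquad
\sum_i\upsilon_{n,i}\,x\,\upsilon_{n,i}^*\to\beta_{-q}(\rE_B(x)).
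\]
\end{lemma}

\begin{proof}
Let $\cS_\delta$ be the strongly, or equivalently weakly, closed convex hull of
the operators $\Ad(w)$ on $\rL^2(M)$ with $w\in\cU(M)$ and $d(w)<\delta$. Since
$\cS_\delta\cS_\delta\subset\cS_{2\delta}$, the intersection $\cS$ of these
sets is a closed convex semigroup of contractions. By the Alaoglu--Birkhoff
theorem, it contains the projection $e$ onto its fixed vectors, and
$e(M)\subset M$. The elements of $B$ are fixed, by Lemma~\ref{lem:local}.
Conversely, let $x\in M$ be fixed and let $w=(w_n)^\omega\in\cU(P)$. The weak
limit of $\Ad(w_n)$ along $\omega$ belongs to $\cS$, so
$\tau(x^*wxw^*)=\|x\|_2^2$ and $x$ commutes with $w$. Thus $e=\rE_B$.

By separability, we can choose unitaries $w_{n,1},\dots,w_{n,k_n}\in M$ with
$d(w_{n,j})<1/n$ such that $k_n^{-1}\sum_jw_{n,j}^*xw_{n,j}\to\rE_B(x)$ in
$\|\cdot\|_2$ for all $x\in M$. Fix a $q$-eigenunitary $u$, and put
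\[
\upsilon_n=\big(k_n^{-1}\,w_{n,i}\,u\,w_{n,j}^*\big)_{i,j}.
\]
Then $d_q(\upsilon_n)\leq2/n$. In each of the two sums, the inner average
converges to $\rE_B(x)$, and conjugation by $u$ turns this limit into
$\beta_{\pm q}(\rE_B(x))$. The latter element belongs to $B$, so the outer
average fixes it asymptotically by Lemma~\ref{lem:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that $u$ exists, and let $v$ implement $(p,t)$. Then
$uv=e^{2\pi\ri ps}vu$ and $vu=e^{2\pi\ri qt}uv$, so $qt+ps\in\Z$.

Conversely, let $(q,s)\in\Lambda(\alpha)^\#$. By Proposition~\ref{prop:dual},
$\beta_q\alpha_s$ fixes every implementer. Theorem~\ref{thm:B} gives
\begin{equation}\label{eq:kernel}
\beta_q\circ\alpha_s=\id\quad\text{on }B .
\end{equation}
Fix a finite set $S_0\subset\cU(M)$ and $0<\varepsilon<1$. We will find a family
$\xi$ such that
\begin{equation}\label{eq:goal}
\|\row(\xi)-1\|_1,\quad\|\col(\xi)-1\|_1,\quad d_q(\xi),\quad
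\max_{y\in S_0}\|\xi y-\alpha_s(y)\xi\|_2
\end{equation}
are all less than $4\varepsilon$. Lemma~\ref{lem:unitary}, applied with
$\theta_n=\alpha_s$ and a countable generating set $S$, then finishes the proof.

\smallskip
\emph{Step 1: A vector in the basic construction.}
Let $\langle M,e_B\rangle$ be the basic construction, with its trace
$\Tr(xe_By)=\tau(xy)$. The flow $\alpha$ extends to it, preserving $\Tr$ and
fixing $e_B$. Put $L=2\varepsilon^{-2}$. By hyperfiniteness and compactness,
there is a matrix subfactor $F\subset M$ such that
$\dist_2(\alpha_{-r}(y),F)\leq\varepsilon^2/2$ for $y\in S_0$ and $r\in[0,L]$.
Define
\[
h_F=\int_{\cU(F)}we_Bw^*\,\rd w,\qquad
h=\frac1L\int_0^L\alpha_r(h_F)\,\rd r .
\]
Then $\Tr(xh_F)=\Tr(xh)=\tau(x)$ for $x\in M$. By the Cauchy--Schwarz
inequality, $\|xh_F\|_1$ and $\|h_Fx\|_1$ are at most $\|x\|_2$. As $h_F$
commutes with $F$, we get $\|[x,h_F]\|_1\leq2\dist_2(x,F)$. Hence
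\[
\|[y,h]\|_1\leq\varepsilon^2\quad(y\in S_0),\qquad
\|\alpha_r(h)-h\|_1\leq\varepsilon^2\quad(r\in[0,1]).
\]
Choose a finite sum $\zeta=\sum_ka_ke_Bb_k$, with $a_k,b_k\in M$, such that
$\|\zeta-h^{1/2}\|_2\leq\varepsilon$. The Powers--St{\o}rmer inequality gives
\begin{equation}\label{eq:zeta}
\|y\zeta-\zeta y\|_2\leq3\varepsilon\quad(y\in S_0),\qquad
\|\alpha_r(\zeta)-\zeta\|_2\leq3\varepsilon\quad(r\in[0,1]).
\end{equation}
The elements
\[
g=\sum_{k,l}a_k\rE_B(b_kb_l^*)a_l^*,\qquad
g'=\sum_{k,l}b_k^*\rE_B(a_k^*a_l)b_l
\]
satisfy $\tau(xg)=\Tr(x\zeta\zeta^*)$ and $\tau(xg')=\Tr(x\zeta^*\zeta)$ for
$x\in M$. Both $\zeta\zeta^*$ and $\zeta^*\zeta$ are within $3\varepsilon$ of
$h$ in $\rL^1$. So $\|g-1\|_1\leq3\varepsilon$ and
$\|g'-1\|_1\leq3\varepsilon$.

\smallskip
\emph{Step 2: Transfer to a family.}
Take $\upsilon_n$ as in Lemma~\ref{lem:average}, and put
\[
\xi_n=\sum_k\alpha_s(a_k)\,\upsilon_n\,b_k .
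\]
The expectation $\rE_B$ commutes with $\alpha_s$. Thus
Lemma~\ref{lem:average} and \eqref{eq:kernel} give
\[
\col(\xi_n)\to g',\qquad\row(\xi_n)\to\alpha_s(g)
\]
in $\rL^1$. Taking traces, we find $\|\xi_n\|_2\to\|\zeta\|_2$. This last
computation is valid for every finite list of pairs $(a_k,b_k)$. Applying it to
the list that represents $y\zeta-\zeta y$, we get
\[
\|\alpha_s(y)\xi_n-\xi_ny\|_2\to\|y\zeta-\zeta y\|_2 .
\]
By \eqref{eq:dp}, we have
$\|e^{-2\pi\ri qr}\alpha_r(\upsilon_n)-\upsilon_n\|_2\to0$. Applying the same
computation to $\alpha_r(\zeta)-\zeta$, we therefore get
\[
\|e^{-2\pi\ri qr}\alpha_r(\xi_n)-\xi_n\|_2\to\|\alpha_r(\zeta)-\zeta\|_2
\qquad(r\in\R).
\]
By \eqref{eq:zeta} and dominated convergence, the four quantities in
\eqref{eq:goal} are less than $4\varepsilon$ for $\xi=\xi_n$ with $n$ large.
\end{proof}

\section{The classification of flows on the hyperfinite
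\texorpdfstring{$\II_1$}{II1} factor}\label{sec:classification}

We now deduce Theorem~\ref{thm:A}. We show that approximately equivariant
isomorphisms matching the implementers exist and are approximately unique, and
we intertwine them. The models and the outer case come last.

Let $\alpha$ and $\gamma$ be flows with full Connes spectrum on $M\cong R$ and
$N\cong R$, with $\Lambda(\alpha)=\Lambda(\gamma)=\Lambda$. By
Theorem~\ref{thm:B}, $\Lambda$ has a basis $(p_k,t_k)_{1\leq k\leq\ell}$ of
$\R$-linearly independent vectors, with $\ell\in\{0,1,2\}$. The $p_k$ are
rationally independent, since $\Lambda$ meets $\{0\}\times\R$ trivially. Fix
implementers $v_k\in M$ and $w_k\in N$ of $(p_k,t_k)$. Maxima over $k$ are
understood to be $0$ when $\ell=0$.

The group $\Lambda^\#$ is the inverse image of $\Z^\ell$ under the surjective
linear map $(q,s)\mapsto(qt_k+p_ks)_k$. Hence $\R^2/\Lambda^\#$ is compact, and
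there is a constant $C$ such that
\begin{equation}\label{eq:lattice}
\dist\big((p,0),\Lambda^\#\big)\leq C\max_k|e^{2\pi\ri pt_k}-1|
\qquad(p\in\R).
\end{equation}

For a trace-preserving embedding $\theta:M\to N^\omega_\gamma$, for instance an
isomorphism onto $N$, and a finite set $G\subset M$, we define the
\emph{defects}
\begin{align*}
\dfc_0(\theta,G)&=\max_{x\in G}\ \sup_{|s|\leq1}
\|\gamma_s(\theta(x))-\theta(\alpha_s(x))\|_2,\\
\dfc(\theta,G)&=\dfc_0(\theta,G)+\max_k\|\theta(v_k)-w_k\|_2 .
\end{align*}
We use the same notation for isomorphisms between any two of $M$ and $N$, each
equipped with its flow and its implementers. For composable isomorphisms,
\begin{equation}\label{eq:compose}
\dfc(\theta\psi,G)\leq\dfc(\theta,\psi(G))+\dfc(\psi,G).
\end{equation}
Suppose that $\dfc_0(\theta_n,G)\to0$ for all finite subsets $G$ of a
$\|\cdot\|_2$-dense set. Since all the maps involved are isometric, we then
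have $\|\gamma_s\theta_n(x)-\theta_n\alpha_s(x)\|_2\to0$ for every $x\in M$,
uniformly for $s$ in compact sets.

\subsection{Uniqueness}

\begin{proposition}\label{prop:uniqueness}
For every finite set $F\subset M$ and every $\varepsilon>0$, there are a finite
set $G\subset M$ and $\delta>0$ with the following property. If
$\theta\in\Aut(M)$ satisfies $\dfc(\theta,G)<\delta$, there is $u\in\cU(M)$
with
\[
d(u)<\varepsilon,\qquad\|\theta(x)-uxu^*\|_2<\varepsilon\quad(x\in F).
\]
\end{proposition}

\begin{proof}
Let $\theta_n\in\Aut(M)$ satisfy $\dfc(\theta_n,G)\to0$ for all finite $G$. It
suffices to find $u\in\cU(P)$ with $uxu^*=(\theta_n(x))^\omega$ for all
$x\in M$. As automorphisms of $M$ are approximately inner, we may assume
$\theta_n=\Ad(a_n)$ with $a_n\in\cU(M)$.

Choose a countable set $S\subset\cU(M)$ that generates $M$ and whose elements
satisfy $\|\alpha_s(y)-y\|\leq C_y|s|$ in operator norm. For example, take
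unitaries $e^{\ri h}$, where $h$ is the convolution of a self-adjoint
contraction with a smooth compactly supported probability density. Choose
$T_n\to\infty$ so slowly that
$\sup_{|s|\leq T_n}\|\alpha_s\theta_n(y)-\theta_n\alpha_s(y)\|_2\to0$ for every
$y\in S$. Let $\widehat a_n=(a_n(p))_p$ be the Fourier coefficients of $a_n$
over $I_{T_n}$.

\smallskip
\emph{The coefficients are approximate intertwiners.}
We have
\[
\|\alpha_s(a_n)y-\theta_n(y)\alpha_s(a_n)\|_2
=\|\theta_n\alpha_{-s}(y)-\alpha_{-s}\theta_n(y)\|_2 .
\]
Lemma~\ref{lem:fourier} therefore gives
$\row(\widehat a_n)=\col(\widehat a_n)=1$ and
\begin{equation}\label{eq:coefficients}
\|\widehat a_ny-\theta_n(y)\widehat a_n\|_2\to0\quad(y\in S),\qquad
\sum_pd_p(a_n(p))^2\to0 .
\end{equation}

\smallskip
\emph{Their frequencies are close to $\Lambda^\#$.}
For $p\in\R$, let $(q_p,s_p)$ be a point of $\Lambda^\#$ nearest to $(p,0)$,
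and let $\varrho(p)\leq2C$ be its distance to $(p,0)$. Since
$\alpha_{t_k}=\Ad(v_k)$, we have
\[
\|\alpha_{t_k}(a_n)-a_n\|_2=\|\theta_n(v_k)-v_k\|_2\to0 .
\]
Lemma~\ref{lem:fourier}(iv) and \eqref{eq:lattice} now give
\begin{equation}\label{eq:near}
\varepsilon_n^2:=\sum_p\varrho(p)^2\,\|a_n(p)\|_2^2\to0 .
\end{equation}

\smallskip
\emph{Shift the frequencies to zero.}
By Theorem~\ref{thm:C}, there is a $q_p$-eigenunitary $u_p$ implementing
$\alpha_{s_p}$ on $M$. We check the hypotheses of Lemma~\ref{lem:unitary}, at
frequency $0$, for the families
\[
\xi_n=\big(a_n(p)\,u_p^*\big)_p .
\]
Clearly $\row(\xi_n)=1$. Next,
\[
d(a_n(p)u_p^*)=d_{q_p}(a_n(p))\leq d_p(a_n(p))+2\pi\varrho(p)\|a_n(p)\|_2,
\]
so $d(\xi_n)\to0$ by \eqref{eq:coefficients} and \eqref{eq:near}. For $y\in S$,
we have $u_p^*y=\alpha_{-s_p}(y)u_p^*$, and hence
\[
\|\xi_ny-\theta_n(y)\xi_n\|_2
\leq\|\widehat a_ny-\theta_n(y)\widehat a_n\|_2+C_y\varepsilon_n\to0 .
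\]
Finally, $\col(\xi_n)=\sum_p\alpha_{s_p}(a_n(p)^*a_n(p))$ is also the column of
the family
\[
\eta_n=\big(e^{-2\pi\ri ps_p}\alpha_{s_p}(a_n(p))\big)_p .
\]
Since $|s_p|\leq2C$, \eqref{eq:dp} and \eqref{eq:coefficients} give
$\|\eta_n-\widehat a_n\|_2\to0$. So $\col(\xi_n)\to1$ by \eqref{eq:col}.
Lemma~\ref{lem:unitary} provides the unitary $u$.
\end{proof}

\subsection{Existence}

\begin{proposition}\label{prop:existence}
For every finite set $G\subset M$ and every $\delta>0$, there is an isomorphism
$\theta:M\to N$ with $\dfc(\theta,G)<\delta$.
\end{proposition}

\begin{proof}
By fact (d) of Subsection~\ref{subsec:classical}, every trace-preserving
embedding $\varphi:M\to N^\omega_\gamma$ has the form
$\varphi(x)=(\theta_n(x))^\omega$ for some isomorphisms $\theta_n:M\to N$. By
equicontinuity, the defects of $\theta_n$ converge along $\omega$ to those of
$\varphi$. It therefore suffices to construct embeddings into
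$N^\omega_\gamma$. In this proof, $d_p$ and eigenunitaries refer to $\gamma$.

\smallskip
\emph{Step 1: A fixed copy of $R$ and a commuting eigenunitary.}
Fix $(q,s)\in\Lambda^\#$ with $q>0$. Such pairs exist with $q$ arbitrarily
small. Otherwise the first projection of $\Lambda^\#$ would lie in $t^{-1}\Z$
for some $t\neq0$, and $(0,t)$ would belong to $(\Lambda^\#)^\#=\Lambda$. Since
$\R^2/\Lambda^\#$ is compact, there are also $(q_n,s_n)\in\Lambda^\#$ with
$q_n\to0$ and $0<s_n\to\infty$.

Fix an irrational number $\vartheta$. We choose unitaries $V_n$, $U_n$, $W_n$
of $N$, in this order. Lifting a $(\vartheta/s_n)$-eigenunitary gives $V_n$ with
\[
d_{\vartheta/s_n}(V_n)<1/n,\qquad
\|\gamma_{s_n}(V_n)-e^{2\pi\ri\vartheta}V_n\|_2<1/n .
\]
Theorem~\ref{thm:C}, applied to $(q_n,s_n)$ and then to $(q,s)$, gives $U_n$
and $W_n$ with
\begin{gather*}
d_{q_n}(U_n)<1/n,\qquad\|U_nV_nU_n^*-\gamma_{s_n}(V_n)\|_2<1/n,\\
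d_q(W_n)<1/n,\qquad\|W_nxW_n^*-\gamma_s(x)\|_2<1/n\quad(x=U_n,V_n).
\end{gather*}
These sequences define unitaries $U,V\in N^{\omega,\gamma}$ with
$UV=e^{2\pi\ri\vartheta}VU$, and a $q$-eigenunitary $W$ commuting with both.
The algebra generated by $U$ and $V$ is a copy of $R$, which we identify with
$M$.

\smallskip
\emph{Step 2: An equivariant embedding.}
The nonzero powers of $W$ have nonzero frequency, so $W$ is a Haar unitary. It
commutes with the factor generated by $U$ and $V$, so it is independent of it.
Put $T=1/q$, where $q\leq1$. The algebra generated by $U,V,W$ is then
$\rL^\infty(\R/T\Z;M)$, and $\gamma_r$ acts on it by $f\mapsto f(\,\cdot+r)$.
Let $\varphi_T(x)$ be the $T$-periodic function equal to $t\mapsto\alpha_t(x)$
on $I_T$. This defines a trace-preserving embedding of $M$. The functions
$\gamma_r(\varphi_T(x))$ and $\varphi_T(\alpha_r(x))$ agree on $I_T$ outside a
set of measure at most $|r|$. Hence $\dfc_0(\varphi_T,G')\leq2T^{-1/2}$ for
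every finite set $G'$ of contractions.

Letting $T\to\infty$ and lifting, we obtain isomorphisms $\theta_n:M\to N$ with
$\dfc_0(\theta_n,G')\to0$ for all finite $G'$. Then
$\varphi(x)=(\theta_n(x))^\omega$ is an equivariant embedding of $M$ into
$N^\omega_\gamma$.

\smallskip
\emph{Step 3: Matching the implementers.}
Put $A=\varphi(M)'\cap N^{\omega,\gamma}$ and $z_k=w_k^*\varphi(v_k)$. The
unitaries $w_k$ and $\varphi(v_k)$ have the same frequency and induce the same
automorphism of $\varphi(M)$, so $z_k\in A$. Both of them commute with $A$,
because $\Ad(w_k)=\gamma_{t_k}$. Thus the $z_k$ lie in the center of $A$.

Choose a finite partition of unity $(e_j)_j$ in $A$ and scalars $\lambda_{j,k}$
of modulus one such that $\|z_k-\sum_j\lambda_{j,k}e_j\|<\delta/2$ for each
$k$. Since the $p_k$ are rationally independent, Kronecker's theorem gives
$r_j\in\R$ with $|e^{2\pi\ri p_kr_j}\lambda_{j,k}-1|<\delta/2$ for all $j,k$.
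The formula
\[
\varphi'(x)=\sum_je_j\,\varphi(\alpha_{r_j}(x))
\]
defines an equivariant embedding. It preserves the trace, since $M$ has only
one tracial state. Moreover,
\[
\varphi'(v_k)=w_kz_k\sum_je^{2\pi\ri p_kr_j}e_j
\]
is at distance less than $\delta$ from $w_k$. So $\dfc(\varphi',G)<\delta$.
\end{proof}

\subsection{Cocycle classification}

\begin{theorem}\label{thm:classification}
The flows $\alpha$ and $\gamma$ are cocycle conjugate.
\end{theorem}

\begin{proof}
Let $(M_n,\alpha^n)$ be $(M,\alpha)$ for odd $n$ and $(N,\gamma)$ for even $n$.
Choose finite sets $X_n\subset X_{n+2}$ such that the odd and the even ones
have $\|\cdot\|_2$-dense unions in the unit balls of $M$ and $N$.

\smallskip
\emph{The induction.}
We construct unitaries $a_n,u_n\in M_n$, finite sets
$F_n\subset G_n\subset M_n$ and isomorphisms $\theta_n:M_n\to M_{n+1}$. Put
$a_1=1$ and $a_2=1$. At stage $n$, the unitary $a_n$ is known. Conditions
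involving the index $n-1$ are omitted when $n=1$. Put
\[
F_n=a_n^*X_na_n\cup\theta_{n-1}(F_{n-1}).
\]
Apply Proposition~\ref{prop:uniqueness} to $(F_n,2^{-n})$ to get
$G_n\supset F_n$ and $\delta_n\leq2^{-n}$. By Proposition~\ref{prop:existence}
and \eqref{eq:compose}, we can choose $\theta_n$ with
\[
\dfc(\theta_n,G_n)<\delta_n,\qquad
\dfc(\theta_n\theta_{n-1},G_{n-1})<\delta_{n-1}.
\]
The second inequality provides $u_{n-1}\in\cU(M_{n-1})$ with
$d(u_{n-1})<2^{-(n-1)}$ such that $\theta_n\theta_{n-1}$ and $\Ad(u_{n-1})$
differ by less than $2^{-(n-1)}$ on $F_{n-1}$. Put $a_{n+1}=a_{n-1}u_{n-1}^*$.

\smallskip
\emph{The isomorphisms converge.}
Put $\psi_n=\Ad(a_{n+1})\circ\theta_n\circ\Ad(a_n^*)$ and $Y_n=a_nF_na_n^*$.
Then $X_n\subset Y_n$ and $\psi_n(Y_n)\subset Y_{n+1}$. Since $a_{n+2}u_n=a_n$,
we have
\[
\|\psi_{n+1}\psi_n(x)-x\|_2<2^{-n}\qquad(x\in Y_n).
\]
Comparing $\psi_{n+2}(x)$ and $\psi_n(x)$ with $\psi_{n+2}\psi_{n+1}\psi_n(x)$,
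we get $\|\psi_{n+2}(x)-\psi_n(x)\|_2<2^{-n+1}$ for $x\in X_n$. So the odd and
the even subsequences of $(\psi_n)_n$ converge pointwise to trace-preserving
homomorphisms $\psi:M\to N$ and $\psi':N\to M$. The displayed inequality shows
that they are mutually inverse.

\smallskip
\emph{The cocycles converge.}
The $\alpha^n$-cocycles $c^n_s=a_n\alpha^n_s(a_n^*)$ satisfy
\[
\|c^{n+2}_s-c^n_s\|_2=\|\alpha^n_s(u_n)-u_n\|_2\leq3(1+|s|)2^{-n}
\]
by \eqref{eq:dp}. The odd and the even ones thus converge, uniformly on compact
sets, to an $\alpha$-cocycle $c$ and a $\gamma$-cocycle $c'$. For $x\in X_n$ and
$|s|\leq1$, the inequality $\dfc(\theta_n,G_n)<\delta_n$ gives
\[
\big\|\Ad(c^{n+1}_s)\alpha^{n+1}_s(\psi_n(x))
-\psi_n\big(\Ad(c^n_s)\alpha^n_s(x)\big)\big\|_2<2^{-n}.
\]
In the limit, $\gamma^{c'}_s\circ\psi=\psi\circ\alpha^c_s$ for $|s|\leq1$, and
hence for all $s$.
\end{proof}

\subsection{The model actions}
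The following choices are those of \cite{HM26}.

\begin{proposition}\label{prop:models}
Let $\Lambda<\R^2$ be a discrete subgroup that meets the coordinate axes only
at the origin and satisfies $pt\in\Z$ for all $(p,t)\in\Lambda$. Then
$\Lambda=\Lambda(\rho)$ for an irrational rotation flow $\rho$, and
$\Gamma(\rho)=\R$.
\end{proposition}

\begin{proof}
Let $\rho$ be as in \eqref{eq:rotation}. The monomials $U^mV^n$ form an
orthonormal basis of eigenvectors, with distinct frequencies $mp+nq$. So $\rho$
is ergodic with dense point spectrum, and $\Gamma(\rho)=\R$. Every implementer
is a multiple of a monomial. Comparing $\Ad(U^mV^n)$ with $\rho_r$ on $U$ and
$V$ gives
\[
\Lambda(\rho)=\{(mp+nq,r)\mid m,n\in\Z,\ r\in\R,\
pr+n\vartheta\in\Z,\ qr-m\vartheta\in\Z\}.
\]

If $\Lambda=\{(0,0)\}$, take $\vartheta=\sqrt2$, $p=1$ and $q=\sqrt3$. The two
conditions put $r$ and $\sqrt3\,r$ in $\mathbb Q(\sqrt2)$. So $r=0$, and then
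$m=n=0$.

If $\Lambda=\Z(p,t)$, take $\vartheta$ transcendental and $q=\vartheta/t$. Then
$q/p=\vartheta/(pt)$ is irrational. The second condition says that
$r=t(m+j/\vartheta)$ with $j\in\Z$. The first then says that
$ptj/\vartheta+n\vartheta\in\Z$, which holds exactly when $j=n=0$. So
$\Lambda(\rho)=\Lambda$.

If $\Lambda$ has a basis $(p,t),(q,s)$, then $p$ and $q$ are rationally
independent, and $pt$, $qs$, $ps+qt$ are integers. Take $\vartheta=qt$, which
is irrational since it equals $(pt)q/p$. The triples $(m,n,r)=(1,0,t)$ and
$(0,1,s)$ satisfy both conditions, so $\Lambda\subset\Lambda(\rho)$. The first
projection is injective on $\Lambda(\rho)$, with image in $\Z p+\Z q$, and it
maps $\Lambda$ onto this group. So $\Lambda(\rho)=\Lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
\emph{The classification.}
Let $v$ implement $(p,t)$ for $\alpha$, and let $c$ be an $\alpha$-cocycle.
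Then $\alpha^c_t=\Ad(c_tv)$, and the identity
$c_s\alpha_s(c_t)=c_t\alpha_t(c_s)$ gives
$\alpha^c_s(c_tv)=e^{2\pi\ri ps}c_tv$. Hence $\Lambda$ is an invariant of
cocycle conjugacy. It is a complete invariant by
Theorem~\ref{thm:classification}. The equality $\alpha_t(v)=v$ gives
$pt\in\Z$. By Theorem~\ref{thm:B} and Proposition~\ref{prop:models}, every
class therefore contains an irrational rotation flow.

\smallskip
\emph{The outer case.}
If $\alpha_t=\Ad(v)$, then $\alpha_s(v)$ also implements $\alpha_t$, so
$s\mapsto\alpha_s(v)v^*$ is a continuous scalar character. Thus $\alpha$ is
outer if and only if $\Lambda(\alpha)=\{(0,0)\}$.

$(\rm i)\Rightarrow(\rm iii)$. This is Theorem~\ref{thm:C} with $s=0$.

$(\rm iii)\Rightarrow(\rm ii)$. Write $\lambda_s$ for the canonical unitaries
of $R\rtimes_\alpha\R$. Identify $\rL^2(R\rtimes_\alpha\R)$ with
$\rL^2(\R;\rL^2(R))$ by letting $f$ correspond to $\int f(s)\lambda_s\,\rd s$.
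Let $(u_n)^\omega$ be a $p$-eigenunitary commuting with $R$, with
$u_n\in\cU(R)$. The automorphism $\Ad(u_n^*)$ of the crossed product is
implemented by the unitary that sends $f$ to $s\mapsto u_n^*f(s)\alpha_s(u_n)$.
Along $\omega$, these unitaries converge strongly to multiplication by
$e^{2\pi\ri ps}$, which implements the dual action $\widehat\alpha_p$. Hence
every $z\in R'\cap(R\rtimes_\alpha\R)$ is fixed by $\widehat\alpha$. It thus
belongs to $R$ and is scalar.

$(\rm ii)\Rightarrow(\rm i)$. If $\alpha_t=\Ad(v)$ with $t\neq0$, then
$v^*\lambda_t$ commutes with $R$. It is not scalar, because the dual action
does not fix it.

$(\rm i)\Leftrightarrow(\rm iv)$. By the classification, it suffices to check
that $\sigma^\infty$ is outer and has full Connes spectrum. The differences of
eigenvalues of $h$ generate a dense subgroup $D<\R$, because the matrix flow is
faithful. Each $p\in D$ is the frequency of an elementary tensor $x$ of matrix
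units. Shifting $x$ to infinity gives a central sequence $(x_n)_n$ of frequency
$p$ with $\|x_n\|_2=\|x\|_2>0$. For every nonzero invariant projection $e$, we
have $\|ex_ne\|_2^2\to\tau(e)\|x\|_2^2>0$. So $D\subset\Gamma(\sigma^\infty)$
and $\Gamma(\sigma^\infty)=\R$. If $\sigma^\infty_t$ is inner, it acts
trivially on central sequences. Then $pt\in\Z$ for all $p\in D$, and $t=0$.
\qed

\end{document}
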